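\documentclass[aps,pre,groupedaddress,showpacs,preprint]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title{Nonlinear conserved growth of radial clusters: scaling of the
fluctuations and weak convergence of the profile}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the long time shape of a radial cluster whose mean radius grows as
$t^\gamma$ and whose surface relaxes by a nonlinear conserved mechanism.
Escudero derived radial exponents and a criterion for weak convergence to the
sphere from linear equations, and conjectured that they extend to nonlinear
conserved models such as the Villain--Lai--Das Sarma equation. We prove this for
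the one-dimensional Villain--Lai--Das Sarma equation, at arbitrary coupling, when
$\gamma>3/5$ for white noise and when $\gamma>1/2$ for noise with a microscopic
cutoff. In these ranges the cluster converges weakly to a circle, almost surely,
precisely when dilution is present and $\gamma>1$. Without dilution and for
$\gamma>1$ it freezes into a profile that is almost surely not circular. With a
cutoff, the radial scaling fails for $\gamma<3/11$, although the linear equation
obeys it down to $\gamma=1/4$. For uniformly convex nonlinearities of second and
fourth order we prove the conjectured exponents in every dimension, with the
exact threshold.
\end{abstract}

\pacs{05.40.-a, 05.65.+b, 87.10.-e, 87.10.Mn}

\maketitle

\section{Introduction}

How a definite form emerges from local rules is a founding question of
mathematical morphogenesis~\cite{thompson,turing}. Eden~\cite{eden} posed one of
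its simplest probabilistic versions: if cells are added at random to the border
of a colony, what shape results? When the rules are isotropic the average shape
is a sphere. A single colony, however, may keep or amplify the accidents of its
history, and the answer is decided by the long range fluctuations of its border.

Escudero~\cite{source} addressed this question with stochastic growth equations
for a $d$-dimensional interface of mean radius $t^\gamma$, building on
Refs.~\cite{domains,statistics}. The solution of linear equations with planar
dynamic exponent $z_c$ led him to the radial exponents
\begin{equation}
\label{exponents}
\alpha=\frac{z-d}{2},\qquad \beta=\frac{\alpha}{z},\qquad
z=\min\left\{z_c,\frac1\gamma\right\}.
\end{equation}
For $\gamma>1/z_c$ the large scale fluctuations are those of random deposition,
and weak convergence to the hypersphere is predicted if in addition $\gamma d>1$.
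On the basis of dimensional analysis he conjectured that the same scaling holds
for some nonlinear equations with a conserved drift, and named the
Villain--Lai--Das Sarma (VLDS) equation~\cite{villain,lai}. For this equation in
$d=1$ the one-loop value is $z_c=3$, with a small correction at two
loops~\cite{janssen}.

Later work on expanding substrates includes a study of the linear
classes~\cite{linear} and simulations of lattice models in the VLDS
class~\cite{carrasco}. We know of no proof of the conjecture for any value of
$\gamma$. The difficulty is that the slope of a VLDS interface is hard to
control. The rigorous theory with white noise, developed on a fixed interval,
gives weak solutions with logarithmic moment bounds and leaves uniqueness
open~\cite{hairer,bfr}. Such bounds cannot decide whether one power of time
dominates another on a growing domain.

Our goal is to establish the radial scaling for nonlinear dynamics, without a
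weak coupling assumption. The main result, Theorem~\ref{thvlds}, does so for the
VLDS equation in $d=1$ when $\gamma>3/5$, or $\gamma>1/2$ if the noise has a
microscopic cutoff. This includes Eden's growth law $\gamma=1$ and both sides of
the transition to weak convergence, and the conclusions hold for almost every
realization. We do not reach the conjectured threshold $\gamma\approx1/3$. For
uniformly convex nonlinearities, Theorem~\ref{thconvex} reaches the exact
threshold in every dimension.

Three of our tools have earlier sources. Estimating a convex model through its
linearized dynamics is familiar from gradient interface models~\cite{naddaf,gos}.
The subtraction of a Gaussian part of the solution is used in
Refs.~\cite{hairer,bfr}. Nonquadratic functionals of the height, in particular
exponential ones, were used for the deterministic VLDS equation in
Refs.~\cite{stein,romito}. We adapt this last idea by using a functional of
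quadratic growth, whose height scale increases with time together with the
frequency at which the noise is split.

\section{Radial correlations and dilution}
\label{setting}

Let $R(t)=t^\gamma$, with $\gamma>0$ and $t\ge1$, be the mean radius, and let
$\rho(\theta,t)$, $\theta\in S^d$, be the radial surface fluctuation. We write
$\av{\cdot}$ for the normalized average over $S^d$, $\|\cdot\|$ for the
corresponding $L^2$ norm, and $\E$ for the average over realizations. Let
$e_0=1,e_1,\dots$ be a real orthonormal basis of spherical harmonics, with
$-\Delta e_j=\mu_j^2e_j$. We put $f_j=\av{fe_j}$ and
$\|f\|_{-m}^2=\sum_j(1+\mu_j^2)^{-m}f_j^2$, the squared norm of $H^{-m}$, where
always $m>d/2$.

In suitable units the equations considered in Ref.~\cite{source} have the form
\begin{equation}
\label{general}
\dd\rho=\left(\mathcal A_t[\rho]-\kappa\frac{\gamma d}{t}\rho\right)\dd t
+R^{-d/2}\sum_{\mu_j\le\Lambda R(t)}e_j\,\dd W_j,\qquad \rho(\cdot,1)=0 .
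\end{equation}
Here $\mathcal A_t$ is the relaxation mechanism and the $W_j$ are independent
Brownian motions. Dilution is present if $\kappa=1$ and absent if $\kappa=0$.
White noise corresponds to $\Lambda=\infty$, while a finite $\Lambda>0$ removes
the noise below a fixed arc length, such as the size of a cell. The cluster
{\it converges weakly to the hypersphere} if $\rho(t)\to0$ in $H^{-m}$, so that
its average against every smooth function vanishes for long times. Throughout,
$c$ and $C$ are positive constants independent of time, and $\asymp$ means
equality up to such constants for large $t$.

Radial random deposition is the solution $\chi$ of Eq.~(\ref{general}) with
$\mathcal A_t=0$. If $t_j$ is the first time at which $\mu_j\le\Lambda R$, then
for $t\ge t_j$
\begin{equation}
\label{rd}
\chi_j(t)=R(t)^{-\kappa d}\int_{t_j}^tK(s)^{1/2}\,\dd W_j(s),\qquad
K=R^{(2\kappa-1)d}.
\end{equation}
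We define $\tau(t)=\int_1^tK\,\dd s$ and $\sigma^2=R^{-2\kappa d}\tau$. Thus
\begin{equation}
\label{sigma}
\sigma(t)^2\asymp
\begin{cases}
t^{1-\gamma d} & \text{if $\kappa=1$ or $\gamma d<1$},\\
\ln t & \text{if $\kappa=0$ and $\gamma d=1$},\\
1 & \text{if $\kappa=0$ and $\gamma d>1$}.
\end{cases}
\end{equation}
We call the last case {\it frozen}; it is the only one with
$\tau(\infty)<\infty$. In the other cases the modes $\chi_j/\sigma$ are
independent centered Gaussian variables with variances at most one and tending to
one. Hence $\chi/\sigma$ converges in law in $H^{-m}$ to white noise on $S^d$.
This is the delta correlation of Ref.~\cite{source}, and in the first case its
amplitude is $\sigma\asymp R^\alpha$ with $\alpha=1/(2\gamma)-d/2$. We shall
compare $\rho$ with the process $\chi$ driven by the same noise.

\section{Convex drifts on the hypersphere}
\label{convex}

We begin with a family for which the whole conjecture can be settled. Let either
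$L=\nabla$ and $z_c=2$, or $L=\Delta$ and $z_c=4$, and set
\begin{equation}
\label{convexdrift}
\mathcal A_t[\rho]=-R^{-z_c/2}L^*\,V'\!\left(R^{-z_c/2}L\rho\right).
\end{equation}
The potential $V$ is of class $C^2$, with gradient $V'$ and Hessian
$c_0\le V''\le1/c_0$ for some $c_0>0$. If $L=\nabla$ it depends only on the
length of the tangent vector. A quadratic $V$ gives the Edwards--Wilkinson and
Mullins--Herring equations.

\begin{theorem}
\label{thconvex}
Consider Eqs.~(\ref{general}) and~(\ref{convexdrift}) with $d\ge1$ and
$\Lambda<\infty$.

(a) If $\gamma>1/z_c$ and the case is not frozen, then
$\E\|\rho-\chi\|_{-m}^2=o(\sigma^2)$. In particular $\rho/\sigma$ converges in
law to white noise.

(b) If $\gamma>1/z_c$ and the case is frozen, then $\rho(t)$ converges in mean
square in $H^{-m}$ to a profile all of whose modes have positive variance.

(c) If $\kappa=1$, or if $\gamma<\max\{1/d,1/z_c\}$, then
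$\E\rho_j(t)^2\asymp R^{z-d}$ for every $j\ge1$, with $z$ given by
Eq.~(\ref{exponents}).
\end{theorem}

The threshold in (a) is sharp: for $\gamma<1/z_c$, part (c) gives
$\E\rho_j^2=o(\sigma^2)$ for every $j\ge1$.

{\it Proof.} On a bounded time interval $\chi$ is a finite sum of harmonics. For
each continuous path $W$, the difference $\rho-\chi$ solves a parabolic equation
with a Lipschitz and uniformly elliptic monotone operator, which has a unique
solution~\cite{lions}. Conservation gives $\rho_0=\chi_0$, and rotational
invariance gives $\E\rho_j=0$ for $j\ge1$. Fix $j\ge1$.

Replace each $W_i$ by $W_i+\int_1^{\cdot}u_i\,\dd s$, where $u=\sum_iu_ie_i$ is
square integrable, and let $\delta\rho$ be the resulting change of the solution.
Then $y=R^{\kappa d}\delta\rho$ satisfies
\[
\partial_sy=-R^{-z_c}L^*BLy+K^{1/2}\Pi_su .
\]
Here $\Pi_s$ projects on the modes with $\mu_i\le\Lambda R(s)$, and $B(\theta,s)$
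is the average of $V''$ along the segment joining the two arguments. It is
symmetric and $c_0\le B\le1/c_0$. Let $\varphi^t$ solve the backward equation
$\partial_s\varphi^t=R^{-z_c}L^*BL\varphi^t$ with $\varphi^t(t)=e_j$. Duality
gives
\begin{equation}
\label{duality}
\delta\rho_j(t)=R(t)^{-\kappa d}\int_1^tK^{1/2}\av{\varphi^t(s)\,\Pi_su(s)}\dd s .
\end{equation}
Put $I(s,t)=\int_s^tR^{-z_c}$. We claim that, whatever $B$ is,
\begin{equation}
\label{dualbounds}
\|\varphi^t(s)\|\le e^{-c_0I(s,t)},\qquad
\|\varphi^t(s)-e_j\|^2\le C_jI(s,t).
\end{equation}
The first bound is the energy inequality, since $\varphi^t$ has zero average and
so $\|L\varphi^t\|\ge\|\varphi^t\|$. For the second, $\psi=\varphi^t-e_j$ obeys
\[
-\tfrac12\partial_s\|\psi\|^2=-R^{-z_c}\av{L\psi\cdot B(L\psi+Le_j)}
\le\tfrac14R^{-z_c}\av{Le_j\cdot BLe_j}\le\frac{\mu_j^{z_c}}{4c_0}R^{-z_c}.
\]

We now use the Gaussian Poincar\'e inequality~\cite{bogachev}: a functional of
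$W$ that changes by at most $\ell(\int\|u\|^2\dd s)^{1/2}$ under every such
replacement has variance at most $\ell^2$. Together with Eqs.~(\ref{duality})
and~(\ref{dualbounds}) it yields
\begin{align}
\label{upper1}
\E\rho_j(t)^2&\le R(t)^{-2\kappa d}\int_1^tK(s)\,e^{-2c_0I(s,t)}\,\dd s\le\sigma^2,\\
\label{upper2}
\E[\rho_j(t)-\chi_j(t)]^2&\le R(t)^{-2\kappa d}\int_1^tK(s)\min\{4,C_jI(s,t)\}\,\dd s .
\end{align}

For a lower bound choose $t_j\le s_1<s_2\le t$ with $C_jI(s_1,t)\le1/4$, so that
$\av{\varphi^te_j}\ge1/2$ on $[s_1,s_2]$. Take $u=re_j$ on that interval and
$u=0$ elsewhere, with $r>0$. By Eq.~(\ref{duality}), $\rho_j(t)$ increases by at
least $(r/2)R(t)^{-\kappa d}\int_{s_1}^{s_2}K^{1/2}$. By the Cameron--Martin
formula, the derivative of its mean at $r=0$ equals
$\E\{\rho_j(t)[W_j(s_2)-W_j(s_1)]\}$. The Cauchy--Schwarz inequality then gives
\begin{equation}
\label{lower}
\E\rho_j(t)^2\ge\frac{R(t)^{-2\kappa d}}{4(s_2-s_1)}
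\left(\int_{s_1}^{s_2}K^{1/2}\dd s\right)^2 .
\end{equation}

In case (a), $I(s,\infty)\to0$ and $\tau(\infty)=\infty$. The right side of
Eq.~(\ref{upper2}) is therefore $o(\sigma^2)$ for each $j$, and it is at most
$4\sigma^2$. Dominated convergence in $j$ proves (a).

In case (b), let $t'>t$. The backward flow is a contraction, so
$\|\varphi^{t'}(s)-\varphi^t(s)\|\le\|\varphi^{t'}(t)-e_j\|$ for $s\le t$. The
Poincar\'e inequality gives
\[
\E[\rho_j(t')-\rho_j(t)]^2\le C_j\tau(\infty)I(t,\infty)+\tau(\infty)-\tau(t)\to0 .
\]
Since $\E\rho_j^2\le\tau(\infty)$ for all $j$, convergence holds in $H^{-m}$.
Equation~(\ref{lower}), with a fixed large $s_1$ and $s_2=2s_1$, shows that the
limiting variances are positive.

In case (c), note that $R^z=\min\{t,R^{z_c}\}$. The lower bound is
Eq.~(\ref{lower}) with $s_2=t$ and $s_1=t-\delta R^z$, for a small constant
$\delta$. If $\gamma\ge1/z_c$ the upper bound is $\sigma^2\asymp R^{z-d}$. If
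$\gamma<1/z_c$ we use $I(s,t)\ge(t-s)R(t)^{-z_c}$ in Eq.~(\ref{upper1}). The times
$s\ge t/2$ contribute at most $CR^{z_c-d}$, and the remaining ones contribute less
than any power of $1/t$. $\square$

\section{Dimensional analysis and the VLDS equation}
\label{vlds}

From now on $d=1$, so that $\mu_j$ is an integer wave number, and a prime denotes
the arc-length derivative $R^{-1}\partial_\theta$. The radial VLDS equation is
Eq.~(\ref{general}) with
\begin{equation}
\label{vldsdrift}
\mathcal A_t[\rho]=-D\rho''''-\lambda\left(\rho'^{\,2}\right)''
=-\frac{D}{t^{4\gamma}}\partial_\theta^4\rho
-\frac{\lambda}{t^{4\gamma}}\partial_\theta^2(\partial_\theta\rho)^2 ,
\end{equation}
where $D>0$. Changing the sign of $\rho$ changes that of $\lambda$, so we take
$\lambda>0$. This drift is not monotone, and the argument of Sec.~\ref{convex}
does not apply.

Power counting indicates what is needed instead. Suppose that the mean square
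slope grows no faster than $t^a$. The nonlinearity then displaces a fixed mode by
an amount of order $t^{1+a-2\gamma}$ over a time $t$, whereas the noise displaces
it by $t^{(1-\gamma)/2}$. The noise prevails if
\begin{equation}
\label{criterion}
\gamma>\frac{1+2a}{3}.
\end{equation}
The one-loop roughness exponent equals one, which corresponds to $a=0$ and gives
the conjectured threshold $1/3$. We will prove the slope bound for every $a>2/5$
with white noise, and for every $a>1/4$ with a cutoff.

As the equation is not known to be globally well posed, we must say which
solutions we consider. Add the conserved term $\varepsilon(\rho'^{\,5})'$, with
$0<\varepsilon\le1$, to the drift~(\ref{vldsdrift}). We show below that the
resulting equation has a unique global solution $\rho^\varepsilon$. By a {\it
limit solution} we mean any limit in law $(\rho,W)$ of $(\rho^\varepsilon,W)$
along a sequence $\varepsilon\to0$. The topology for $\rho$ is that of
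$L^2(H^1)\cap C(H^{-3})$ on bounded time intervals, the inner space referring to
$\theta$.

\begin{theorem}
\label{thvlds}
Let $D,\lambda>0$. Suppose that $\Lambda=\infty$ and $\gamma>3/5$, or that
$\Lambda<\infty$ and $\gamma>1/2$. Limit solutions exist, they solve the VLDS
equation, and each of them has the following properties.

(a) If $\kappa=1$ or $\gamma\le1$, then $\|\rho(t)-\chi(t)\|_{-3}=o(\sigma(t))$
almost surely. In particular $\rho/\sigma$ converges in law to white noise.

(b) If $\kappa=1$ and $\gamma>1$, then $\rho(t)\to0$ in $H^{-3}$ almost surely.

(c) If $\gamma\le1$, then almost surely every mode $\rho_j(t)$ is unbounded from
above and from below.

(d) If $\kappa=0$ and $\gamma>1$, then $\rho(t)$ converges almost surely in
$H^{-3}$ to a profile $\rho^\infty$. The law of each mode of $\rho^\infty$ has no
atoms, so this profile is almost surely not circular. Moreover
$\sqrt{\gamma-1}\,t^{(\gamma-1)/2}[\rho^\infty-\rho(t)]$ converges in law to white
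noise.
\end{theorem}

\section{Constraints on the slope}
\label{slope}

In this section $\gamma>0$ is arbitrary if $\Lambda<\infty$, and $\gamma>1/2$ if
$\Lambda=\infty$. Constants do not depend on $\varepsilon$ unless this is
indicated.

\begin{proposition}
\label{propslope}
Limit solutions exist and solve Eqs.~(\ref{general}) and~(\ref{vldsdrift}) in
$H^{-3}$. The increments of $W$ after any time $t$ are independent of $(\rho,W)$
up to time $t$. Almost surely
\begin{equation}
\label{slopebound}
\int_1^T\av{\rho'^{\,2}}\dd t=O(T^{1+a})
\end{equation}
for every $a>1/4$ if $\Lambda<\infty$, and for every $a>2/5$ if $\Lambda=\infty$.
\end{proposition}

The proof occupies the rest of the section.

\subsection{Splitting of the noise}

If $\Lambda<\infty$ we set $b=0$, $N(t)=\Lambda R(t)$ and $Z=0$. If
$\Lambda=\infty$ we fix $1/5<b\le1$ and set $N(t)=t^bR(t)$. In that case $Z$
denotes the solution of the linear equation ($\lambda=0$) driven at time $t$ only
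by the modes with $\mu_j>N(t)$, with $Z(1)=0$. In both cases we write
$\zeta(t)=\sup_\theta|Z'(\theta,t)|$.

\begin{lemma}
\label{lemz}
For all $k\ge1$ and $\eta>0$ we have $\E\zeta(t)^k\le Ct^{-kb/2+\eta}$.
\end{lemma}

{\it Proof.} Only $\Lambda=\infty$ needs consideration. With
$I(s,t)=\int_s^tR^{-4}$ and $n=\mu_j$,
\begin{equation}
\label{zvar}
\E Z_j(t)^2\le\int_1^t\mathbf 1_{\{n>N(s)\}}R(s)^{-1}e^{-2Dn^4I(s,t)}\,\dd s .
\end{equation}
Let $0<r<1/2$. The Gaussian field $|\partial_\theta|^rZ'$ is statistically
homogeneous, with pointwise variance $S=R(t)^{-2}\sum_j\mu_j^{2+2r}\E Z_j^2$. The
Sobolev embedding gives $\E\zeta^k\le CS^{k/2}$ for $k>1/r$, and hence for all
$k\ge1$.

The times $s\ge t/2$ in Eq.~(\ref{zvar}) contribute to $S$ at most
\[
CR(t)\sum_{n>cN(t)}n^{2r-2}\le Ct^{-b}N(t)^{2r}.
\]
For $s<t/2$ we have $I(s,t)\ge csR(s)^{-4}$ and $n/R(s)\ge1$, so the exponential
is at most $e^{-cs}e^{-c[n/R(s)]^4}$. These times contribute at most
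$CR(t)^{-2}\int_1^\infty R(s)^3e^{-cs}\dd s\le Ct^{-b}$. Since $N$ is a power of
$t$, the lemma follows by taking $r$ small. $\square$

With $v=\rho^\varepsilon-Z$ and $p=v'+Z'$, the regularized equation becomes
\begin{equation}
\label{veq}
\dd v=\left[-(Dv''+\lambda p^2)''+\varepsilon(p^5)'-\frac{\kappa\gamma}{t}v\right]\dd t
+R^{-1/2}\sum_{\mu_j\le N(t)}e_j\,\dd W_j .
\end{equation}
On $[1,T]$ its noise has finitely many modes, and subtracting the integral of the
noise leaves a deterministic equation for each path. Its operator is bounded and
hemicontinuous from $X=L^2(H^2)\cap L^6(W^{1,6})$ to the dual of $X$. For two
profiles with difference $y$ and slopes $p_1,p_2$ we have
$(p_1^5-p_2^5)y'\ge c(p_1^4+p_2^4)y'^{\,2}$. Young's inequality and
$\|y'\|^2\le\|y\|\,\|y''\|$ then give
\[
D\|y''\|^2+\lambda\av{(p_1+p_2)y'y''}+\varepsilon\av{(p_1^5-p_2^5)y'}
\ge\frac D4\|y''\|^2+c_\varepsilon\av{y'^{\,6}}-C_\varepsilon\|y\|^2 .
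\]
The operator is thus monotone and coercive after adding a multiple of the
identity. The existence and uniqueness theory for parabolic equations with such
operators (Ref.~\cite{lions}, Chap.~2, Sec.~1) provides a unique solution
$v\in X\cap C(L^2)$, which is adapted to the noise. Two choices of $b$ change $Z$
by a finite sum of harmonics, so $\rho^\varepsilon$ does not depend on $b$.

\subsection{An asymmetric energy}

The VLDS nonlinearity conserves $\av{v^2}$. It dissipates a functional that is
slightly more convex for positive heights than for negative ones. Define $\Gamma$
by
\[
\frac{\dd^2\Gamma}{\dd x^2}=3+\arctan x,\qquad
\Gamma(0)=\frac{\dd\Gamma}{\dd x}(0)=0 .
\]
Choose a height scale $h(t)=h_0t^q$, with $h_0=\max\{1,D/\lambda\}$ and
$0<q\le1$, and put $G(t,v)=h^2\Gamma(v/h)$. Then
\[
\frac{v^2}{2}\le G\le\frac{5v^2}{2},\qquad
g:=\partial_v^2G\in[1,5],\qquad
\omega:=\partial_vg=\frac{h}{h^2+v^2}\le1,\qquad
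|\partial_v\omega|\le\frac\omega h .
\]
We write $Y=\av{G(t,v)}$, $Q=\av{\omega v'^{\,4}}$ and
\[
\mathcal D=\frac D2\av{v''^{\,2}}+\frac\lambda6Q+\frac\varepsilon2\av{v'^{\,6}}.
\]

\begin{lemma}
\label{lemenergy}
There are a constant $C_1$ and a continuous local martingale $M$ such that
\begin{equation}
\label{energy}
\dd Y+\mathcal D\,\dd t\le\left(\frac1{2t}+C_1\frac{\zeta^4}{h}\right)Y\,\dd t
+C\left(t^b+\frac{h^2}{t}+h\zeta^4+\zeta^6\right)\dd t+\dd M .
\end{equation}
\end{lemma}

{\it Proof.} We apply It\^o's formula to $Y$. To justify it, mollify $v$ in
$\theta$, apply the formula at each point, and average. The mollification can be
removed because $g$ and $\omega$ are bounded and continuous and $v\in X$. Indeed
$(\partial_vG)''=gv''+\omega v'^{\,2}$ and $Dv''+\lambda p^2$ then converge in
space-time $L^2$, while $(\partial_vG)'=gv'$ converges in $L^6$ and $p^5$ in
$L^{6/5}$. We estimate the resulting terms in turn.

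Integration by parts gives
$\av{f(v)v'^{\,2}v''}=-\frac13\av{\partial_vf\,v'^{\,4}}$. Hence the part of the
VLDS drift that does not involve $Z$ contributes
\begin{align}
-\av{(gv''+\omega v'^{\,2})(Dv''+\lambda v'^{\,2})}
&=-D\av{gv''^{\,2}}-\frac13\av{(2\lambda\omega-D\partial_v\omega)v'^{\,4}}\nonumber\\
\label{main}
&\le-D\av{v''^{\,2}}-\frac\lambda3Q ,
\end{align}
where we used $h\ge D/\lambda$.

The part involving $Z$ is $-\lambda\av{(gv''+\omega v'^{\,2})(2v'Z'+Z'^{\,2})}$.
We have $(gv''+\omega v'^{\,2})^2\le50v''^{\,2}+2\omega v'^{\,4}$, and
$v'^{\,2}Z'^{\,2}\le\delta\omega v'^{\,4}+Z'^{\,4}/(4\delta\omega)$ for any
$\delta>0$. By Young's inequality this part is at most
\[
\frac D2\av{v''^{\,2}}+\frac\lambda6Q+C\zeta^4\av{\omega^{-1}},
\qquad\text{where}\quad \av{\omega^{-1}}=h+\frac{\av{v^2}}{h}\le h+\frac{2Y}{h}.
\]

The regularization contributes
$-\varepsilon\av{gv'p^5}\le-\frac\varepsilon2\av{v'^{\,6}}+C\zeta^6$. The dilution
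term is nonpositive, because $v\,\partial_vG\ge0$. The It\^o correction is at most
$\frac52(2N+1)/R\le Ct^b$.

Finally, $\partial_tG=(q/t)h^2\Psi(v/h)$ with
$\Psi=2\Gamma-x\,\dd\Gamma/\dd x$. Since $\Psi(0)=0$ and
$\dd\Psi/\dd x=-\frac12\ln(1+x^2)$, the function $\Psi$ grows more slowly than
$x^2$, and $\Psi\le\Gamma/2+C$. Therefore $\av{\partial_tG}\le Y/(2t)+Ch^2/t$.
Adding all contributions gives Eq.~(\ref{energy}). $\square$

\subsection{Growth of the slope and removal of the regularization}

We now take $q=(1+b)/2$, so that $h^2/t=h_0^2t^b$, and define
$A(t)=C_1\int_1^t\zeta^4h^{-1}\dd s$. For $\Lambda=\infty$, Lemma~\ref{lemz} gives
\[
\E\frac{\zeta^4}{h}\le Ct^{-(1+5b)/2+\eta},\qquad
\E\,h\zeta^4\le Ct^{(1-3b)/2+\eta}.
\]
Because $b>1/5$, for small $\eta$ the first bound is integrable and the second is
at most $Ct^b$. For $\Lambda<\infty$ both quantities vanish. In either case
$A(\infty)<\infty$ almost surely, and the source term in Eq.~(\ref{energy}) has
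expectation at most $Ct^b$.

Multiply Eq.~(\ref{energy}) by the integrating factor $t^{-1/2}e^{-A}$.
Localization and Fatou's lemma show that, for every stopping time $T'\le T$,
\begin{equation}
\label{stopped}
\E\left[T'^{\,-1/2}e^{-A(T')}Y(T')+\int_1^{T'}t^{-1/2}e^{-A}\mathcal D\,\dd t\right]
\le CT^{b+1/2}.
\end{equation}
In particular $\E\,e^{-A(T)}Y(T)$ and $\E\int_1^Te^{-A}\mathcal D\,\dd t$ are at
most $CT^{1+b}$. The Cauchy--Schwarz inequality in $\theta$ gives
\begin{equation}
\label{cs}
\av{v'^{\,2}}\le Q^{1/2}\left(h+\frac{\av{v^2}}{h}\right)^{1/2}.
\end{equation}
A second application, in time and probability, yields
\[
\E\int_1^Te^{-A}\av{v'^{\,2}}\dd t
\le C\left(T^{1+b}\right)^{1/2}\left(T^{1+(1+b)/2}\right)^{1/2}.
\]
Since $\E\zeta^2\le C$, we conclude that
\begin{equation}
\label{moment}
\E\left[e^{-A(\infty)}\int_1^T\av{(\rho^\varepsilon)'^{\,2}}\dd t\right]
\le CT^{1+(1+3b)/4}.
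\end{equation}

It remains to let $\varepsilon\to0$. Fix $T$ and apply Eq.~(\ref{stopped}) at the
first time at which $t^{-1/2}e^{-A}Y$ reaches a given level, and also at $T$.
This shows that $\sup_{t\le T}Y$ and $\int_1^T\mathcal D\,\dd t$ are bounded in
probability, uniformly in $\varepsilon$. Thus $v$ is bounded in probability in
$L^\infty(L^2)\cap L^2(H^2)$, and so is $p^2$ in $L^2(L^1)$. The norm of
$\varepsilon p^5$ in space-time $L^{6/5}$ is
$\varepsilon^{1/6}(\varepsilon\int\av{p^6}\dd t)^{5/6}$, which tends to zero in
probability. The drift in Eq.~(\ref{veq}) is therefore bounded in probability in
$L^{6/5}(H^{-3})$.

By the Aubin--Lions--Simon theorem~\cite{simon}, a set bounded in
$L^\infty(L^2)\cap L^2(H^2)$ with time derivatives bounded in $L^{6/5}(H^{-3})$ is
relatively compact in $L^2(H^1)\cap C(H^{-3})$. We apply it to $v$ minus the
integral of its noise. That integral and $Z$ do not depend on $\varepsilon$, so
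the laws of $(\rho^\varepsilon,W)$ are tight, and limit solutions exist.

The nonlinear term is continuous from $L^2(H^1)$ to $L^1(H^{-3})$, so every limit
solves the VLDS equation. Independence of the future increments of $W$ is
preserved by convergence in law. Since $A(\infty)$ is a measurable function of
$W$, whose law does not depend on $\varepsilon$, it converges jointly with
$(\rho^\varepsilon,W)$. Fatou's lemma then transfers Eq.~(\ref{moment}) to the
limit.

Let $a>(1+3b)/4$. Dividing Eq.~(\ref{moment}) by $T^{1+a}$ and summing over
$T=2,4,8,\dots$ gives a convergent series, which proves Eq.~(\ref{slopebound}).
We have $b=0$ for $\Lambda<\infty$, and $b$ may be arbitrarily close to $1/5$ for
$\Lambda=\infty$. This proves Proposition~\ref{propslope}. $\square$

The derivation of Eq.~(\ref{moment}) also applies with $\varepsilon=0$ to any
adapted solution for which $v\in X\cap C(L^2)$ on bounded intervals. The
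conclusions of Theorem~\ref{thvlds} therefore hold as well for every solution of
the VLDS equation that remains regular in this sense.

\section{Weak convergence and frozen profiles}
\label{profiles}

We can now prove Theorem~\ref{thvlds}. Under its hypotheses there is an exponent
$a$ that is allowed in Proposition~\ref{propslope} and satisfies
Eq.~(\ref{criterion}). Equivalently,
\[
\nu:=1+a-2\gamma<\frac{1-\gamma}{2}.
\]
The noise cancels in the difference between $\rho$ and $\chi$, leaving
\begin{equation}
\label{difference}
R(t)^\kappa[\rho(t)-\chi(t)]=\int_1^tR^\kappa\mathcal A_s[\rho]\,\dd s .
\end{equation}
We write
$\mathcal A_s[\rho]=-DR^{-3}\partial_\theta^3\rho'-\lambda R^{-2}\partial_\theta^2(\rho'^{\,2})$
and use the embedding $L^1\subset H^{-1}$. This gives
$\|\mathcal A_s[\rho]\|_{-3}\le CR^{-2}(1+\av{\rho'^{\,2}})$. By
Eq.~(\ref{slopebound}), almost surely
\begin{equation}
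\label{block}
\int_T^{2T}R^\kappa\|\mathcal A_s[\rho]\|_{-3}\,\dd s=O(T^{\kappa\gamma+\nu}).
\end{equation}
Summing over dyadic intervals we obtain the pathwise approximation
\begin{equation}
\label{rate}
\|\rho(t)-\chi(t)\|_{-3}=O\left(t^{-\kappa\gamma}+t^\nu\ln t\right).
\end{equation}
If $\kappa=1$ or $\gamma\le1$, the right side is $o(\sigma)$ by
Eq.~(\ref{sigma}). This proves (a).

For (b), $R\chi$ is a martingale in $H^{-3}$. Doob's inequality gives
$\E\sup_{T\le t\le2T}\|\chi(t)\|_{-3}^2\le CT^{1-\gamma}$, which is summable over
dyadic $T$. Hence $\chi\to0$ almost surely, and so does $\rho$ by (a).

For (c), Eq.~(\ref{rd}) shows that $R^\kappa\chi_j$ is a Brownian motion evaluated
at the time $\tau(t)-\tau(t_j)$, which diverges. By the law of the iterated
logarithm, $\chi_j/\sigma$ is almost surely unbounded from above and from below.
By (a) the same holds for $\rho_j/\sigma$, and $\sigma$ stays away from zero when
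$\gamma\le1$.

For (d), we have $\nu<0$, so the integral in Eq.~(\ref{difference}) converges
absolutely as $t\to\infty$, by Eq.~(\ref{block}). The martingale $\chi$ is bounded
in mean square in $H^{-3}$ and converges almost surely to some $\chi^\infty$. Thus
$\rho^\infty$ exists and
\begin{equation}
\label{tail}
\rho^\infty-\rho(t)=\chi^\infty-\chi(t)+O(t^\nu)
\end{equation}
almost surely. The modes of $\chi^\infty-\chi(t)$ are independent centered
Gaussian variables. Their variance is at most $s_t^2=t^{1-\gamma}/(\gamma-1)$,
with equality once $t\ge t_j$. As $t^\nu=o(s_t)$, the white noise limit follows.

To exclude atoms, fix $j$, a real number $x$ and $\delta>0$. If
$\rho^\infty_j=x$, then either the error in Eq.~(\ref{tail}) exceeds $\delta s_t$
in mode $j$, or $\chi^\infty_j-\chi_j(t)$ lies within $\delta s_t$ of
$x-\rho_j(t)$. The probability of the first event tends to zero. That of the
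second is at most $\delta$ for $t\ge t_j$, because $\chi^\infty_j-\chi_j(t)$ is
independent of $\rho(t)$. Since $\delta$ is arbitrary, $x$ is not an atom. This
completes the proof of Theorem~\ref{thvlds}. $\square$

For slow growth the same energy shows that the nonlinearity cannot be neglected.

\begin{proposition}
\label{propslow}
If $\Lambda<\infty$ and $\gamma<3/8$, every limit solution satisfies
$\E\|\rho-\av{\rho}\|^2\le CR^{8/3}$. If $\gamma<3/11$, then
$\E\rho_j^2=o(\sigma^2)$ for all $j\ge1$, and $\rho/\sigma$ does not converge to
white noise.
\end{proposition}

{\it Proof.} The field $v=\rho^\varepsilon-\av{\rho^\varepsilon}$ solves
Eq.~(\ref{veq}) with $Z=0$ and with the constant harmonic removed from the noise,
so Lemma~\ref{lemenergy} applies to it. Take $h=h_0R^{4/3}$, for which
$h^2/t\le C$. Let $x=\av{v^2}$. The Poincar\'e inequality
$x\le R^2\av{v'^{\,2}}$ and Eq.~(\ref{cs}) give
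\[
Q\ge\frac{hx^2}{R^4(h^2+x)}\ge\frac{h(x-h^2)}{R^4}\ge cR^{-8/3}Y-C .
\]
Insert this in Eq.~(\ref{energy}), multiply by the deterministic integrating
factor and take expectations as before. The result is
\[
\E Y(t)\le C\int_1^t\left(\frac ts\right)^{1/2}
\exp\left[-c(t-s)R(t)^{-8/3}\right]\dd s\le CR(t)^{8/3},
\]
where the last step uses $8\gamma/3<1$. The bound passes to the limit
$\varepsilon\to0$, since the $L^2$ norm is lower semicontinuous on $H^{-3}$.
Finally, $R^{8/3}=o(t^{1-\gamma})$ when $\gamma<3/11$. $\square$

\section{Conclusions}

We have shown that the radial exponents
\begin{equation}
\alpha=\frac1{2\gamma}-\frac d2,\qquad z=\frac1\gamma,\qquad
\beta=\frac12-\frac{\gamma d}{2},
\end{equation}
obtained in Ref.~\cite{source} from linear equations, govern rapidly growing
clusters with nonlinear conserved dynamics. They apply whenever dilution is
present or $\gamma d<1$. In these cases the whole limiting law of the long range
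fluctuations is that of random deposition, and its amplitude does not depend on
the relaxation mechanism. The resulting morphologies are collected in
Table~\ref{table}.

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
 & $\gamma d\le1$ & $\gamma d>1$ \\
\hline
Dilution & Persistent fluctuations & Weak convergence to the hypersphere \\
\hline
No dilution & Persistent fluctuations & Frozen random profile \\
\hline
\end{tabular}
\caption{Morphologies for fast growth. They hold in mean square for convex drifts
with a cutoff, in every dimension, when $\gamma>1/z_c$. They hold almost surely for
the VLDS equation in $d=1$ when $\gamma>3/5$ (white noise) or $\gamma>1/2$
(cutoff). \label{table}}
\end{table}

Weak convergence to the hypersphere in this regime requires dilution. Without it
the early fluctuations are never erased, as the linear correlations of
Ref.~\cite{statistics} already indicate. Theorem~\ref{thvlds}(d) shows that the
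nonlinear VLDS relaxation does not erase them either. The exponent
$\beta=(1-\gamma)/2$ then describes the approach of each cluster to its own
asymptotic shape.

For the VLDS equation with a cutoff, let $\gamma_*$ be the infimum of the numbers
$\gamma_0>0$ such that the white noise limit holds for all
$\gamma_0<\gamma\le1$. Theorem~\ref{thvlds} and Proposition~\ref{propslow} give
\begin{equation}
\frac3{11}\le\gamma_*\le\frac12 .
\end{equation}
This interval contains the one-loop prediction $1/3$ and excludes the value $1/4$
of the linear equation. The exact value of $\gamma_*$ remains open, as does the
VLDS case in $d\ge2$. In one dimension the question is now one about slopes: the
proof in Sec.~\ref{profiles} converts any bound of the form~(\ref{slopebound})
with $a\ge0$ into the radial scaling for all $\gamma>(1+2a)/3$.

\end{document}
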